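# A short proof of the entropy form of the BKKKL theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller proved that every Boolean function on $[0,1]^n$ with mean $p$ has a variable whose entropy influence is at least $c\,p(1-p)\log n/n$. We give a short, self-contained proof that uses no discretization, Fourier analysis or hypercontractivity, and assumes no form of the KKL theorem. It rests on the fact that the entropy influences of a monotone function are exactly the values of quadratic forms. The proof works on every product probability space. It gives $c=0.73$ for all $n$, and $c=1-o(1)$ as $n\to\infty$, which is optimal.

## 1. Introduction

Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of probability spaces, and let $f:\Omega\to\{0,1\}$ be measurable. Put $p=\mathbb Ef$ and $V=p(1-p)$, and write $\mathbb E_k$ for integration over the $k$-th coordinate. The *entropy influence* of that coordinate is
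$$
I_k(f)=\mathbb E\,H(\mathbb E_kf),\qquad H(r)=-r\ln r-(1-r)\ln(1-r),
$$
where $0\ln0=0$. It is the conditional entropy of $f$ given all the other coordinates. The main result of Keller's paper [10] is the following.

**Keller's theorem.** *There is a universal $c>0$ with the following property. Let $h:[0,1]\to[0,1]$ be concave with $h\ge H/\ln2$. Then every measurable $f:[0,1]^n\to\{0,1\}$ has a coordinate $k$ with*
$$
\mathbb E\,h(\mathbb E_kf)\ge c\,V\,\frac{\log_2n}{n}.
$$

### Previous work

Kahn, Kalai and Linial (KKL) [9] proved this bound on the uniform discrete cube. Bourgain, Kahn, Kalai, Katznelson and Linial (BKKKL) [2] extended it to $[0,1]^n$, with influence defined as the probability that a fibre is non-constant. Friedgut [5] simplified their proof. Talagrand [13] and Friedgut and Kalai [7] obtained the entropy factor on the biased discrete cube. Keller proved the theorem above and showed that $H$ has the smallest possible order of magnitude. Grimmett, Janson and Norris [8] transferred it to general product spaces.

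The only proof of Keller's theorem that I know of is the original one, which has three stages.

1. Make $f$ monotone. The influences are controlled by an exchange algorithm on $0$–$1$ matrices, followed by an approximation argument.
2. Approximate $f$ by a function of about $3n\log_2n$ bits, and estimate the influence of each bit.
3. Apply a strong form of the KKL theorem [7] to that function.

Stage 3 needs its own proof. Short ones are known, notably the martingale proof of Falik and Samorodnitsky [3] and Rossignol [12]; see also [11]. Passing through bits is still the standard route to results on $[0,1]^n$ (see [6]), although [2] also sketches an argument without discretization for its larger notion of influence.

### What is new

**Theorem 1.** *Let $f$ be a measurable Boolean function on any product of $n$ probability spaces, with $0<p<1$. Write $I_k=I_k(f)$. Then*
$$
\sum_k I_k\ \ge\ V\ln\frac{V}{\sum_k I_k^2}. \tag{1}
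$$
*Consequently*
$$
\max_k I_k\ \ge\ \frac{e}{e+1}\,V\,\frac{\ln n}{n}, \tag{2}
$$
*and, for $n\ge3$,*
$$
\max_k I_k\ \ge\ V\,\frac{\ln n-2\ln\ln n}{n}. \tag{3}
$$

Dividing (2) by $\ln 2$ gives Keller's theorem with $c=e/(e+1)>0.73$, for every measurable $h\ge H/\ln2$. (The case $V=0$ is trivial.) The leading constant $1$ in (3) is optimal, as shown in Section 3. To my knowledge the optimal constant was not known before.

The new idea is to use the identity
$$
H(r)=\int_0^r\!\!\int_r^1\frac{dt\,ds}{t-s}. \tag{4}
$$
It holds because the inner integral is $\ln(1-s)-\ln(r-s)$. It turns the entropy influences of a monotone function into quadratic forms, so the martingale argument of [3, 12] runs directly on $[0,1]^n$.

Stage 2 therefore disappears, and we also reduce stage 1 to a short majorization argument. The rest has the same steps as the martingale proof of the discrete KKL theorem alone, with Lemma 3 below in place of the two-point log-Sobolev inequality. Every step is proved here.

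## 2. The proof

Changing $f$ on a null set affects neither $p$ nor the influences. So we take $f$ measurable for the uncompleted product $\sigma$-algebra, and all its sections are measurable.

### 2.1. Sorting

The operation below is the monotonization of [2]. We analyse it by the classical majorization argument of Hardy, Littlewood and Pólya, combined with the easy half of the Gale–Ryser theorem.

**Lemma 2.** *There is a Borel function $f^*:[0,1]^n\to\{0,1\}$, non-increasing in each coordinate, with $\mathbb Ef^*=\mathbb Ef$ and $I_j(f^*)\le I_j(f)$ for all $j$.*

*Proof.* To sort coordinate $k$, replace $\Omega_k$ by $[0,1]$ and $f$ by $f'=\mathbf 1\{x_k<\mathbb E_kf\}$. Since $\mathbb E_kf'=\mathbb E_kf$, the mean and $I_k$ are unchanged. The function $f'$ is non-increasing in $x_k$. It is also non-increasing in each previously sorted coordinate, because $\mathbb E_kf$ is. We sort the coordinates one after another, so it suffices to show that $I_j(f')\le I_j(f)$ for $j\ne k$.

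Fix all coordinates except $x_j$ and $x_k$. Then $u=\mathbb E_jf$ and $u'=\mathbb E_jf'$ are functions of $x_k$ with the same mean. Given $s\in(0,1)$, let $B=\{u>s\}\subseteq\Omega_k$, let $b$ be its measure, and let $B'=[0,b)$. For every $x_j$,
$$
\mathbb E_k[f\mathbf 1_B]\le\min(\mathbb E_kf,\,b)=\mathbb E_k[f'\mathbf 1_{B'}].
$$
Averaging over $x_j$ and subtracting $sb$ gives
$$
\mathbb E(u-s)_+\le\mathbb E[(u'-s)\mathbf 1_{B'}]\le\mathbb E(u'-s)_+ .
$$
Now
$$
H(r)=\int_0^1\frac{r(1-s)-(r-s)_+}{s(1-s)}\,ds,
$$
since the integrand is $(1-r)/(1-s)$ for $s<r$ and $r/s$ for $s>r$. Hence $\mathbb EH(u')\le\mathbb EH(u)$. Average over the fixed coordinates. ∎

### 2.2. The quadratic form

For bounded $u\ge0$, write $\operatorname{Ent}(u)=\mathbb E[u\ln u]-\mathbb Eu\,\ln\mathbb Eu$.

**Lemma 3.** *For every bounded Borel function $g:[0,1]\to\mathbb R$,*
$$
\operatorname{Ent}(g^2)\le\iint_{0<s<t<1}\frac{(g(s)-g(t))^2}{t-s}\,ds\,dt .
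$$

*Proof.* Let $u=g^2+\varepsilon$ with $\varepsilon>0$. For $s<t$ put
$$
m=m(s,t)=\frac1{t-s}\int_s^tu,\qquad R(s,t)=u(t)\ln\frac{u(t)}m-u(t)+m .
$$
The function $m$ is locally Lipschitz and bounded away from $0$ and $\infty$. We may therefore differentiate almost everywhere in either variable and integrate back, using
$$
\partial_tm=\frac{u(t)-m}{t-s},\qquad \partial_sm=\frac{m-u(s)}{t-s}.
$$

First take $s=0$. Then
$$
\partial_t(t\,m\ln m)=u(t)\ln m+u(t)-m=u(t)\ln u(t)-R(0,t).
$$
Integrating over $t$ gives $\operatorname{Ent}(u)=\int_0^1R(0,t)\,dt$.

Next fix $t$. The AM–GM inequality gives $m+u(s)u(t)/m\ge2\sqrt{u(s)u(t)}$, so
$$
-\partial_sR=\frac{u(s)+u(t)-m-u(s)u(t)/m}{t-s}
\le\frac{\big(\sqrt{u(s)}-\sqrt{u(t)}\big)^2}{t-s}
\le\frac{(g(s)-g(t))^2}{t-s}.
$$
The last step holds because $y\mapsto\sqrt{y^2+\varepsilon}$ is $1$-Lipschitz. For almost every $t$ we have $m(s,t)\to u(t)$ as $s\uparrow t$, and hence $R(s,t)\to0$. For these $t$,
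$$
R(0,t)\le\int_0^t\frac{(g(s)-g(t))^2}{t-s}\,ds .
$$
Integrate over $t$ and let $\varepsilon\to0$. ∎

For a bounded Borel function $g$ on $[0,1]^n$, define
$$
\Delta_j^{s,t}g=g|_{x_j=s}-g|_{x_j=t},\qquad
\mathcal E_j(g)=\iint_{0<s<t<1}\frac{\mathbb E\big[(\Delta_j^{s,t}g)^2\big]}{t-s}\,ds\,dt .
$$
If $g$ is Boolean and non-increasing, then on each fibre in direction $j$ it is the indicator of an initial interval of length $\mathbb E_jg$. So (4) gives
$$
\mathcal E_j(g)=I_j(g)\qquad\text{for non-increasing Boolean }g. \tag{5}
$$

Lemma 3 extends to products by the usual tensorization argument. Let $P_j=\mathbb E_{j+1}\cdots\mathbb E_n$, so that $P_0=\mathbb E$ and $P_n$ is the identity. For any bounded Borel $g$, put $G_j=\sqrt{P_j(g^2)}$. Then $\mathbb E_jG_j^2=G_{j-1}^2$. The triangle inequality in $L^2$ of the variables $x_{j+1},\dots,x_n$ gives $(\Delta_j^{s,t}G_j)^2\le P_j[(\Delta_j^{s,t}g)^2]$. Telescoping, and applying Lemma 3 to $G_j$ in the variable $x_j$, we get
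$$
\operatorname{Ent}(g^2)=\sum_j\mathbb E\big[G_j^2\ln G_j^2-G_{j-1}^2\ln G_{j-1}^2\big]
\le\sum_j\mathcal E_j(G_j)\le\sum_j\mathcal E_j(g). \tag{6}
$$

### 2.3. Proof of Theorem 1

We now follow the martingale argument of [3, 12]. Take $f^*$ from Lemma 2 and set
$$
d_k=P_kf^*-P_{k-1}f^*=P_k(f^*-\mathbb E_kf^*),\qquad v_k=\mathbb E\,d_k^2 .
$$
The function $d_k$ depends only on $x_1,\dots,x_k$, and $\mathbb E_kd_k=0$. So the $d_k$ are orthogonal. They sum to $f^*-p$, and hence $\sum_kv_k=V$.

**The forms split over the $d_k$.** Fix $\Delta=\Delta_j^{s,t}$. If $k<j$, then $\Delta d_k=0$. If $j\le k<l$, then $\Delta d_k$ does not depend on $x_l$, while $\mathbb E_l\Delta d_l=\Delta\mathbb E_ld_l=0$. Thus the functions $\Delta d_k$ are also orthogonal, and their sum is $\Delta f^*$. By Pythagoras, (5) and Lemma 2,
$$
\sum_k\mathcal E_j(d_k)=\mathcal E_j(f^*)\le I_j . \tag{7}
$$

**Small influence forces large entropy.** From $-\ln r\ge1-r$ we get $H(r)\ge2r(1-r)$. With $r=\mathbb E_kf^*$, this gives
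$$
\mathbb E|d_k|\le\mathbb E|f^*-r|=\mathbb E[2r(1-r)]\le I_k .
$$
If $v_k>0$, then $I_k>0$, and Jensen's inequality for the probability density $d_k^2/v_k$ yields
$$
\operatorname{Ent}(d_k^2)
=-2v_k\,\mathbb E\Big[\frac{d_k^2}{v_k}\ln\frac{\sqrt{v_k}}{|d_k|}\Big]
\ge-2v_k\ln\frac{\mathbb E|d_k|}{\sqrt{v_k}}
\ge v_k\ln\frac{v_k}{I_k^2}. \tag{8}
$$

**Conclusion.** Apply (7), (6) and (8) in turn, and then Jensen's inequality with weights $v_k/V$:
$$
\sum_jI_j\ \ge\ \sum_k\sum_j\mathcal E_j(d_k)\ \ge\ \sum_k\operatorname{Ent}(d_k^2)
\ \ge\sum_{k:\,v_k>0}v_k\ln\frac{v_k}{I_k^2}\ \ge\ V\ln\frac V{\sum_kI_k^2}.
$$
This is (1).

Write $\max_kI_k=zV/n$. Since $V\le1/4$, inequality (1) gives $z\ge\ln(4n/z^2)$, that is,
$$
z+2\ln(z/2)\ge\ln n .
$$
As $\ln y\le y/e$, the left side is at most $(1+1/e)z$. This proves (2). For (3), either $z\ge\ln n$, or else $z\ge\ln n-2\ln z\ge\ln n-2\ln\ln n$. ∎

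## 3. Complements

Nothing in this section is needed for the proof above.

### The constant 1 is optimal

Let $n\ge3$ and $q=1/(n\ln n)$, and take $f=\mathbf 1\{\min_ix_i<q\}$ on $[0,1]^n$. Then
$$
I_k=(1-q)^{n-1}H(q),\qquad p\ge nq(1-q)^{n-1},\qquad 1-p\ge1-nq .
$$
Since $H(q)\le q\ln(e/q)$, every $k$ satisfies
$$
\frac{nI_k}{V}\le\frac{\ln(e/q)}{1-nq}=\ln n+\ln\ln n+O(1).
$$
Together with (3), this shows that the best constant in Keller's theorem in dimension $n$, valid for all $p$, is $1+O(\ln\ln n/\ln n)$.

### The Talagrand-type inequality

Keller also derives an entropy version of Talagrand's inequality [10, Proposition 2 of the arXiv version], using the discrete inequality of [13]. It follows directly from the estimates above.

**Proposition 4.** *In the setting of Theorem 1, with terms having $I_k=0$ read as $0$,*
$$
V\le2\sum_k\frac{I_k}{\ln(e/I_k)}.
$$

*Proof.* Label the coordinates so that $I_1\ge\dots\ge I_n$. Put $w_k=1/\ln(e/I_k)$, with $w_k=0$ if $I_k=0$. These weights are non-increasing.

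If $v_k>0$, then (8) and $v_k\ln(v_k/I_k)\ge v_k-I_k$ give $\operatorname{Ent}(d_k^2)\ge v_k/w_k-I_k$. Since $\mathcal E_j(d_k)=0$ for $j>k$, inequality (6) now gives
$$
v_k\le w_kI_k+w_k\sum_{j\le k}\mathcal E_j(d_k)\le w_kI_k+\sum_jw_j\,\mathcal E_j(d_k).
$$
This also holds trivially when $v_k=0$. Sum over $k$ and use (7). ∎

### Credit for Lemma 3

The statement of Lemma 3 is a special case of Beckner's conformally invariant log-Sobolev inequality on the sphere $S^2$ ([1]; see [4] for its double-integral form). It is the case of functions that depend only on height. Indeed, the average of $|\omega-\eta|^{-2}$ over the two circles at heights $2s-1$ and $2t-1$ is $1/(4|s-t|)$. Beckner obtains his inequality from Lieb's sharp Hardy–Littlewood–Sobolev inequality. I have not seen the elementary proof given above, or the application to influences, elsewhere.
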